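\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem*{lem}{Lemma}
\newcommand{\gb}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathcal{E}}
\begin{document}
\title{Lassalle's identity in the theory of partitions:\\
the general case, a bijection and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Lassalle's partition identity to any number of parts, each weighted
by any product of rising factorials. The coefficients count fillings of a
Ferrers diagram by cyclic descents. One of our two proofs is a bijection, which
answers questions of Lascoux and Lassalle. We show that the formula has the
least possible number of terms with separated variables, and we determine all
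the weights for which this number is bounded.
\end{abstract}

\section{Notations}

This article deals with a sum over partitions which Lassalle \cite{La1}
evaluated as a product. We evaluate a much larger family of such sums, and we
find exactly how far formulas of this kind can go.

For a partition $\lambda$ we write $l(\lambda)$ for its length, $|\lambda|$ for
its weight, and $z_\lambda=\prod_i i^{m_i}m_i!$, where $m_i$ is the number of
parts equal to $i$. We put $(X)_n=X(X+1)\cdots(X+n-1)$. A binomial coefficient
with negative lower entry is zero.

A set of cells of the Ferrers diagram of $\lambda$ is called \textit{full} if
it meets every row. Lassalle's coefficient $\gb{\lambda}{r}$ is the number of
full sets with $r$ cells.

Fix an integer $m\ge1$, and call $1,\ldots,m$ the \textit{letters}. For a
nonzero $\bs=(s_1,\ldots,s_m)\in\mathbb{N}^m$ we set $|\bs|=s_1+\cdots+s_m$ and
\[f_{\bs}(i)=\frac{(i)_{s_1}}{s_1!}\cdots\frac{(i)_{s_m}}{s_m!}.\]
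A word has \textit{content} $\bs$ if each letter $a$ occurs $s_a$ times in it.

A \textit{filling} $T$ of a diagram puts an arbitrary letter in each cell. Rows
are read cyclically, so that the successor of the last cell of a row is its
first cell. A cell is a \textit{descent} if its letter is strictly larger than
the letter of its successor. For a full set $K$ we denote by $d(T,K)$
\textit{the number of descents of $T$ which are not in $K$}.

Let $C_b(\bs)$ be the number of one-row fillings of content $\bs$ with $b$
descents. Then
\begin{equation}\label{max}
\max\{b: C_b(\bs)\neq0\}=|\bs|-\max\bs .
\end{equation}
Indeed, going from one occurrence of a letter to the next, we meet at least one
cell which is not a descent. The bound is reached by concatenating, for
$1\le i\le\max\bs$, the decreasing words formed by the letters $a$ with
$s_a\ge i$.

Let $X$ and the $X_{\bs}$ be independent indeterminates. We denote by $X_T$ the
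product of the $X_{\bs}$ over the contents $\bs$ of the rows of $T$. For
$j,k,d\ge0$ we define
\[P_{jkd}=\sum_{|\nu|=j}\frac1{z_\nu}
\sum_{\substack{(T,K)\\|K|=k,\ d(T,K)=d}}X_T,\]
where $T$ is a filling and $K$ a full set of the diagram of $\nu$. The empty
partition gives $P_{000}=1$.

\section{Our result}

The main theorem of \cite{La1} states that, for $n,r,s\ge1$,
\begin{multline}\label{las}
\sum_{|\mu|=n}\frac{\gb{\mu}{r}}{z_\mu}X^{l(\mu)-1}
\sum_{i=1}^{l(\mu)}\frac{(\mu_i)_s}{s!}\\
=\frac1s\binom{n+s-1}{n-r}\left[\binom{X+r+s-1}{r}-\binom{X+r-1}{r}\right].
\end{multline}
Eisenk\"olbl \cite{Ei} gave another proof, and Zeng \cite{Ze} a bijective one.
In (\ref{las}) one part is distinguished, and it carries one rising factorial.
Three extensions are known.

Lascoux and Lassalle \cite{LL} proved Conjecture 2 of \cite{La1}, in which any
number of parts carry one factorial each (see also \cite{JZ}). For $r=n$,
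Lassalle treated two factorials, first on one part \cite{La2} and then on any
number of parts \cite{La3}. Again for $r=n$, Jouhet, Lass and Zeng \cite{JLZ}
treated $m$ factorials on one part, and proved the positivity conjectured in
\cite{La2}. Their expression for $r<n$ still contains a sum over the size of the
distinguished part. A bijective proof is asked for in both \cite{LL} and
\cite{La3}. The latter paper also asks what its coefficients count.

We remove the restrictions on $r$, on the number of parts and on the number of
factorials simultaneously.

\begin{theo}\label{main}
For all integers $n,r\ge1$ we have, as formal series in the $X_{\bs}$,
\begin{multline*}
\sum_{|\mu|=n}\frac{\gb{\mu}{r}}{z_\mu}\prod_{i=1}^{l(\mu)}
\Big(X+\sum_{\bs\ne0}f_{\bs}(\mu_i)X_{\bs}\Big)\\
=\sum_{j,k,d\ge0}\binom{n+j-d-1}{n-r-d}\binom{X+r-1}{r-k}P_{jkd}.
\end{multline*}
\end{theo}

An alternating expression for the left-hand side could be deduced from
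\cite{LL}, by expanding each $f_{\bs}$ in rising factorials. Theorem \ref{main}
has no cancellation, and its coefficients count explicit objects which depend
neither on $n$ nor on $r$.

Let us state it one coefficient at a time. Let $p\ge1$, and let
$g,f_1,\ldots,f_p$ be complex sequences indexed by $i\ge1$, none of them
identically zero. We set
\[L_{n,r}=\sum_{|\mu|=n}\frac{\gb{\mu}{r}}{z_\mu}X^{l(\mu)-p}
\sum_{(i_1,\ldots,i_p)}\ \prod_{a=1}^pf_a(\mu_{i_a})
\prod_{i\ne i_1,\ldots,i_p}g(\mu_i),\]
where $(i_1,\ldots,i_p)$ runs over the sequences of distinct rows of $\mu$.

For a list $\bS=(\bs^1,\ldots,\bs^p)$ of contents, consider the diagram with
rows of lengths $|\bs^1|,\ldots,|\bs^p|$. Let $c_{kd}(\bS)$ be the number of
pairs $(T,K)$ such that row $a$ of $T$ has content $\bs^a$ for each $a$, the set
$K$ is full with $k$ cells, and $d(T,K)=d$.

\begin{theo}\label{coef}
Let $g=1$ and $f_a=f_{\bs^a}$. Put $j=\sum_a|\bs^a|$ and
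$D=j-\sum_a\max\bs^a$. For all $n,r\ge1$ we have
\[L_{n,r}=\frac1{|\bs^1|\cdots|\bs^p|}\sum_{d=0}^{D}\binom{n+j-d-1}{n-r-d}
\sum_{k=p}^{j}c_{kd}(\bS)\binom{X+r-1}{r-k}.\]
\end{theo}

The two theorems are equivalent. Indeed, ordering the rows in all possible
ways, we have for $j\ge1$
\[P_{jkd}=\sum_{p\ge1}\frac1{p!}\sum_{|\bs^1|+\cdots+|\bs^p|=j}
c_{kd}(\bS)\prod_{a=1}^p\frac{X_{\bs^a}}{|\bs^a|},\]
and $c_{kd}(\bS)=0$ for $d>D$ by (\ref{max}). So Theorem \ref{coef} is the
derivative of Theorem \ref{main} with respect to $X_{\bs^1},\ldots,X_{\bs^p}$,
taken where all the $X_{\bs}$ vanish. The constant term of Theorem \ref{main} is
the case $p=j=1$, multiplied by $X/n$.

The remarkable feature of (\ref{las}) is that $n$ and $X$ occur in separate
factors. For arbitrary weights and fixed $r$, let $N_r$ be the least number of
terms in a formula
\[L_{n,r}=A_1(n)B_1(X)+\cdots+A_{N_r}(n)B_{N_r}(X)\qquad(n\ge1).\]
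Here the $A_i$ and $B_i$ may depend on $r$ in any way. We call $N=\sup_rN_r$
the \textit{rank} of $(g;f_1,\ldots,f_p)$. Thus (\ref{las}) has rank one. The
next result shows that the sum over $d$ in Theorem \ref{coef} cannot be
shortened.

\begin{theo}\label{opt}
For the weights of Theorem \ref{coef} we have $N_r=D+1$ for every $r\ge j$.
Their rank is $D+1$.
\end{theo}

Finally we prove a converse, with no hypothesis on the weights. For
$\zeta,s\in\CC$ put
\[\omega_{\zeta,s}(i)=\frac{(s+\zeta)(s+2\zeta)\cdots(s+(i-1)\zeta)}{(i-1)!}.\]
We have $\omega_{\zeta,0}(i)=\zeta^{i-1}$, with $0^0=1$, and
$\omega_{1,s}(i)=(i)_s/s!$ for $s\in\mathbb{N}$.

\begin{theo}\label{conv}
Let $g,f_1,\ldots,f_p$ be arbitrary nonzero complex sequences.

\textup{(i)} The rank is finite if and only if there exist $c,\zeta\in\CC$ such
that $g(i)=c\,\zeta^{i-1}$ and each $f_a$ is a finite linear combination of
sequences $\partial^k\omega_{\zeta,s}/\partial s^k$, with $k\ge0$ and $s\in\CC$.

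\textup{(ii)} The rank is one if and only if $g$ has this form and each $f_a$ is
a multiple of a single sequence $\omega_{\zeta,s_a}$.
\end{theo}

For $\zeta\ne0$ we have $\omega_{\zeta,s}(i)=\zeta^{i-1}\omega_{1,s/\zeta}(i)$,
and $\zeta=0$ is a limiting case. So, up to rescaling, continuation in the $s_a$
and this limit, the identities of Lassalle and of Lascoux and Lassalle are the
only ones of rank one.

Section 3 relates Theorems \ref{main} and \ref{coef} to the earlier results.
After the preparation of Section 4, they are proved by generating functions in
Section 5 and bijectively in Section 6. Theorems \ref{opt} and \ref{conv} are
proved in Sections 7 and 8. Section 9 extends Theorem \ref{main} to an arbitrary
symmetric function.

\section{Two particular cases}

For a row of length $S$ with $b$ descents, the sum of $t^{d(T,K)}y^{|K|}$ over
the nonempty sets $K$ is $(t+y)^b(1+y)^{S-b}-t^b$. Hence
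\begin{equation}\label{Q}
\begin{split}
\sum_{k,d}c_{kd}(\bS)\,t^dy^k&=\prod_{a=1}^pQ_{\bs^a}(t,y),\\
Q_{\bs}(t,y)&=\sum_bC_b(\bs)\Big((t+y)^b(1+y)^{|\bs|-b}-t^b\Big).
\end{split}
\end{equation}

The first case is $p=1$. By (\ref{Q}) we have
$c_{kd}(\bs)=\sum_bC_b(\bs)\binom bd\binom{|\bs|-b}{k-b+d}$ for $k\ge1$. The
Chu--Vandermonde formula evaluates the sum over $k$, and Theorem \ref{coef}
takes the following form.

\begin{theo}\label{one}
Let $j=|\bs|\ge1$. For all $n,r\ge1$ we have
\begin{multline*}
\sum_{|\mu|=n}\frac{\gb{\mu}{r}}{z_\mu}X^{l(\mu)-1}
\sum_{i=1}^{l(\mu)}f_{\bs}(\mu_i)
=\frac1j\sum_{d=0}^{j-\max\bs}\binom{n+j-d-1}{n-r-d}\\
\times\left[\sum_{b\ge d}C_b(\bs)\binom bd\binom{X+r+j-b-1}{r-b+d}
-C_d(\bs)\binom{X+r-1}{r}\right].
\end{multline*}
\end{theo}

For $m=1$ there is one filling, it has no descent, and we get (\ref{las}). For
$\bs=(1,1)$ there are two fillings, each with one descent, and we get
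\[\sum_{|\mu|=n}\frac{\gb{\mu}{r}}{z_\mu}X^{l(\mu)-1}\sum_i\mu_i^2
=\binom{n+1}{r+1}\binom{X+r}{r-1}+\binom{n}{r+1}\binom{X+r-1}{r-1}.\]

The second case is $r=n$. Only $d=0$ contributes, so $K$ must contain every
descent. For $p=1$, Theorem \ref{coef} is then the expansion which defines the
integers $c_k^{(\bs)}$ of \cite{La2,JLZ}. Therefore $c_k^{(\bs)}=c_{k0}(\bs)$.

For $\bs=(a,j-a)$ Lassalle writes this integer $\binom ja_k$. In \cite{La3} he
defines $\gb{\nu}{a}_k$ as the sum of the products
$\prod_i\binom{\nu_i}{a_i}_{k_i}$ with $\sum a_i=a$, $\sum k_i=k$ and $k_i\ge1$.
We obtain the interpretation he asked for: $\gb{\nu}{a}_k$ \textit{is the number
of ways to fill the diagram of $\nu$ with $a$ letters $1$ and $|\nu|-a$ letters
$2$, and to choose a full set of $k$ cells containing all the descents.} The
main identity of that paper, its Theorem 3.1, is our Theorem \ref{main} with
$m=2$, $r=n$ and $X_{(a,b)}=u^av^bX_{a+b}$.

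These coefficients satisfy a reciprocity relation, in which the statistic $d$
reappears. By (\ref{Q}), both $-Q_{\bs}(0,-v/(1+v))$ and
$(1+v)^{-|\bs|}Q_{\bs}(-v,v)$ are equal to
$C_0(\bs)-(1+v)^{-|\bs|}\sum_bC_b(\bs)(-v)^b$. Take the product over the rows,
multiply by $(1+v)^X$, and extract the coefficient of $v^r$. This gives
\begin{equation}\label{rec}
\sum_k(-1)^{k-p}c_{k0}(\bS)\binom{X-k}{r-k}
=\sum_{k,d}(-1)^dc_{kd}(\bS)\binom{X-j}{r-k-d}.
\end{equation}
For $m=1$ this is due to Jouhet and Zeng \cite{JZ}. An extension to $m=2$ is
asked for in \cite[Section 3]{La3}.

When $m=1$ there are no descents, and $P_{jk0}$ is the polynomial $P_{jk}$ of
\cite{La1}. In Theorem \ref{main}, change the signs of $X$ and of the $X_s$, and
multiply by $(-1)^r$. By (\ref{rec}) the right-hand side becomes
$\sum_{j,k}\binom{n+j-1}{n-r}\binom{X-j}{r-k}P_{jk}$. So the case $m=1$ of
Theorem \ref{main} is the identity of \cite{LL}, written without signs.

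\section{The general method}

We start from the generating function of \cite[Section 6]{La1}. To a sequence
$f$ we attach the series denoted by the corresponding capital letter, and its
increment:
\[F(t)=\sum_{i\ge1}f(i)\frac{t^i}{i},\qquad \Delta F=F(t+q)-F(t).\]
We have $\sum_r\gb{\mu}{r}t^{|\mu|-r}q^r=\prod_i((t+q)^{\mu_i}-t^{\mu_i})$. So
the exponential formula
\begin{equation}\label{exp}
\sum_\mu\frac1{z_\mu}\prod_{i=1}^{l(\mu)}a_{\mu_i}
=\exp\sum_{i\ge1}\frac{a_i}{i}
\end{equation}
gives
\begin{equation}\label{gf}
1+\sum_{n\ge r\ge1}t^{n-r}q^r\sum_{|\mu|=n}\frac{\gb{\mu}{r}}{z_\mu}
\prod_if(\mu_i)=\exp\Delta F.
\end{equation}
Take $f=Xg+\sum_a\varepsilon_af_a$ and extract the coefficient of
$\varepsilon_1\cdots\varepsilon_p$. We obtain
\begin{equation}\label{gfL}
\sum_{n\ge r\ge1}L_{n,r}\,t^{n-r}q^r=e^{X\Delta G}\prod_{a=1}^p\Delta F_a.
\end{equation}

We also use MacMahon's formula (\cite[Art.~462]{MM}, see also \cite{Ge})
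\begin{equation}\label{mac}
\sum_{i\ge1}f_{\bs}(i)\,t^{i-1}
=\frac{\sum_wt^{\mathrm{des}(w)}}{(1-t)^{|\bs|+1}}.
\end{equation}
Here $w$ runs over the words of content $\bs$, and $\mathrm{des}(w)$ is the
number of indices $i<|\bs|$ with $w_i>w_{i+1}$. We need its cyclic form. The
passage from ordinary to cyclic descents by rotation is familiar for
permutations, see \cite{Pe}.

\begin{lem}
Up to an additive constant, we have
\[F_{\bs}(t)=\frac1{|\bs|}\sum_bC_b(\bs)\frac{t^b}{(1-t)^{|\bs|}}.\]
\end{lem}

\begin{proof}
Put $S=|\bs|$. We have
\[\frac{d}{dt}\,\frac{t^b}{(1-t)^S}=\frac{b\,t^{b-1}+(S-b)t^b}{(1-t)^{S+1}}.\]
The numerator is the sum of $t^{\mathrm{des}}$ over the $S$ rotations of a row
with $b$ descents. When we sum over all rows of content $\bs$, each word occurs
$S$ times. So the two sides have the same derivative, by (\ref{mac}).
\end{proof}

\section{First proof}

We make the change of variables $q=(1-t)v$, and we put $y=v/(1-v)$. Then
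\[1-t-q=(1-t)(1-v)=\frac{1-t}{1+y},\qquad t+q=\frac{t+y}{1+y}.\]
The Lemma and (\ref{Q}) give
$\Delta F_{\bs}=Q_{\bs}(t,y)/\big(|\bs|(1-t)^{|\bs|}\big)$. For the sequence
$f=X+\sum_{\bs}X_{\bs}f_{\bs}$ we therefore have
\begin{equation}\label{key}
\Delta F=-X\log(1-v)+\sum_{\bs\ne0}\frac{X_{\bs}\,Q_{\bs}(t,y)}{|\bs|\,(1-t)^{|\bs|}}.
\end{equation}
Now $\sum_{|\bs|=i}X_{\bs}Q_{\bs}$ is the sum of $X_T\,t^{d(T,K)}y^{|K|}$ over
the pairs $(T,K)$ on one row of length $i$. Applying (\ref{exp}) again, we get
\[\exp\Delta F=(1-v)^{-X}\sum_{j,k,d}P_{jkd}\,\frac{t^dy^k}{(1-t)^j}.\]
The coefficient of $v^r$ in $(1-v)^{-X}y^k=v^k(1-v)^{-X-k}$ is
$\binom{X+r-1}{r-k}$. So the coefficient of $q^r$ in $\exp\Delta F$ is
\[\sum_{j,k,d}P_{jkd}\binom{X+r-1}{r-k}\frac{t^d}{(1-t)^{j+r}}.\]
In the last fraction the coefficient of $t^{n-r}$ is $\binom{n+j-d-1}{n-r-d}$.
Comparison with (\ref{gf}) proves Theorem \ref{main}.\qed

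\section{Second proof}

This proof is bijective and independent of Sections 4 and 5. It combines two
classical devices. One is the insertion of bars in a word \cite{GS}. The other
is the insertion of points in cycles, which gives the factor $(X+k)_{r-k}$ of
Foata and Strehl \cite{FS}, also used in \cite{JLZ}.

We use three kinds of symbols: the letters, $r$ \textit{labels}
$\ell_1,\ldots,\ell_r$, and the bar. An \textit{arrangement} is a finite set of
cyclic words in these symbols, such that each word contains a label and no label
is used twice. Because of the labels, all positions in an arrangement are
distinguishable. A cyclic word has weight $X_{\bs}$ if its letters have content
$\bs\ne0$, and weight $X$ if it has no letter. The weight of an arrangement is
the product of the weights of its words. A \textit{fall} is a letter immediately
followed by a smaller letter.

The permutations of the cells of $\lambda$ which commute with the successor map
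form a group of order $z_\lambda$. If one of them fixes a cell, it fixes every
cell of the same row. So this group acts freely on diagrams in which the cells
of a full set carry distinct labels, whatever else is written in the cells. Two
such diagrams are in the same orbit exactly when their rows form the same set of
cyclic sequences.

\medskip
\noindent\textit{a) The left-hand side.} Choose a partition $\mu$ of $n$, and
put the $r$ labels on a full set of $r$ cells. Write in each cell a weakly
increasing word of letters, possibly empty. A row of length $i$ receives total
content $\bs$ in $f_{\bs}(i)$ ways. Now read each row, writing for each cell its
label, or a bar if it has none, and then its word.

We obtain an arrangement with $r$ labels, $n-r$ bars and no fall. Conversely we
recover the cells by cutting before each label and each bar. So each such
arrangement comes from a unique $\mu$, and is obtained $z_\mu$ times. The total
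weight of these arrangements is thus $r!$ times the left-hand side of Theorem
\ref{main}.

\medskip
\noindent\textit{b) Erasing the bars.} This leaves an arrangement with $r$
labels and no bar. Suppose that it has $j$ letters and $d$ falls. It has $r+j$
gaps between consecutive symbols. To go back we must put one bar after each
fall, and distribute the other $n-r-d$ bars freely among the gaps. The number of
ways is
\[\binom{n+j-d-1}{n-r-d},\]
and the weight does not change.

\medskip
\noindent\textit{c) Erasing labels.} In an arrangement without bars, call a
label \textit{essential} if it immediately follows a letter. Suppose that $k$
labels are essential. Erase the other ones in decreasing order of index, so that
the words without letters disappear. The result is \textit{reduced}, meaning
that all its labels are essential. It has the same falls.

To go back we insert the $r-k$ missing labels in increasing order. Each of them
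either forms a new word, of weight $X$, or is put immediately after a label
already present. These insertions change neither the falls nor the set of
essential labels. They contribute the factor
\[(X+k)(X+k+1)\cdots(X+r-1)=(X+k)_{r-k}.\]

\medskip
\noindent\textit{d) The right-hand side.} Fix a set of $k$ labels. Take a
filling $T$ of a partition $\nu$ of $j$, and put these labels on a full set $K$
of $k$ cells. Read each row, writing for each cell its letter, followed by its
label if it has one. We obtain a reduced arrangement of weight $X_T$, whose
falls are the descents of $T$ outside $K$. Each reduced arrangement with these
labels and $j$ letters comes from a unique $\nu$, and is obtained $z_\nu$ times.
So those with $d$ falls have total weight $k!\,P_{jkd}$.

\medskip
The arrangements of step a) therefore have total weight
\[\sum_{j,k,d}\binom{n+j-d-1}{n-r-d}\binom rk(X+k)_{r-k}\;k!\,P_{jkd},\]
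where $k\le r$. Since $\binom rk k!\,(X+k)_{r-k}=r!\binom{X+r-1}{r-k}$, Theorem
\ref{main} follows.\qed

\medskip
For example, with $n=6$ and $r=3$, steps b) and c) give
\[(\ell_1\,1\,2\,|\,1\,\ell_3\,|\,)(\ell_2\,|\,)\ \longmapsto\
(\ell_1\,1\,2\,1\,\ell_3)(\ell_2)\ \longmapsto\ (1\,2\,1\,\ell_3).\]
Here $T$ is the row $121$, the set $K$ is its third cell, and $d=1$.

For $m=1$ we obtain a bijective proof of the identity of \cite{LL}, in its form
without signs. For $m=2$ and $r=n$ we obtain one for the main identity of
\cite{La3}.

\section{A functional equation}

Let $\EE\subset\CC[[x]]$ be the ring of exponential polynomials. It has the
linear basis $x^ke^{sx}$, with $k\ge0$ and $s\in\CC$. Any finite subset of $\EE$
lies in a ring
\begin{equation}\label{ring}
\mathcal{A}=\CC[x,e^{\pm s_1x},\ldots,e^{\pm s_hx}],
\end{equation}
where the $s_i$ are linearly independent over $\mathbb{Z}$. This is a ring of
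Laurent polynomials over $\CC[x]$. It has unique factorization, and its units
have the form $ce^{sx}$.

Theorem \ref{conv} rests on the following result. For $p=1$ it amounts to the
classical theorem of Levi-Civita \cite{LC}. For $p>1$ the difficulty is to pass
from the product to its factors.

\begin{theo}\label{fe}
Let $\varphi_1,\ldots,\varphi_p\in\CC[[x]]$ be nonconstant, and write
\[\Pi=\prod_{a=1}^p\big(\varphi_a(x+u)-\varphi_a(x)\big)=\sum_{k\ge0}\Pi_k(x)\,u^k.\]
The $\Pi_k$ span a space of finite dimension if and only if every $\varphi_a$
belongs to $\EE$. This dimension is one if and only if every $\varphi_a'$ has
the form $c_ae^{s_ax}$.
\end{theo}

\begin{proof}
If $\varphi\in\EE$, then $\varphi(x+u)$ is a finite sum of products $A(x)B(u)$.
If $\varphi'=ce^{sx}$, then
$\varphi(x+u)-\varphi(x)=e^{sx}(\varphi(u)-\varphi(0))$. So both conditions are
sufficient.

Conversely, suppose that the dimension $N$ is finite. Let $\KK=\CC((x))$, with
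its derivation $\partial$. Tensor products are taken over $\CC$. Consider the
ring homomorphism
\[\tau:\KK\otimes\KK\to\KK[[u]],\qquad
\tau(A\otimes B)=A\sum_{k\ge0}\partial^kB\,\frac{u^k}{k!}.\]
It is injective, because elements of $\KK$ which are linearly independent over
$\CC$ have a nonzero Wronskian. With $\delta=\partial\otimes1+1\otimes\partial$
we have $\tau\delta=\partial\tau$. Moreover $\Pi=\tau(\Omega)$, where
\[\Omega=\prod_{a=1}^p(1\otimes\varphi_a-\varphi_a\otimes1).\]

\noindent\textit{a) We have $\Omega\in\EE\otimes\EE$.} The Wronskian of a basis
of the span of the $\Pi_k$ provides an operator
$\partial^N+\sum_{i<N}\gamma_i\partial^i$, with $\gamma_i\in\KK$, which
annihilates every $\Pi_k$. Since $\tau$ is injective,
\begin{equation}\label{ode}
\delta^N\Omega+\sum_{i<N}(\gamma_i\otimes1)\,\delta^i\Omega=0.
\end{equation}
Choose a finitely generated $\CC[\partial]$-submodule $\mathcal{M}$ of
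$\CC[[x]]$ with $\Omega\in\KK\otimes\mathcal{M}$. It is the direct sum of a free
module and of its torsion submodule. The latter consists of solutions of linear
differential equations with constant coefficients, so it lies in $\EE$.

Let $\pi:\mathcal{M}\to\CC[Z]$ be a coordinate of the free part, with $\partial$
acting on $\CC[Z]$ as multiplication by $Z$. The polynomial
$(1\otimes\pi)\Omega\in\KK[Z]$ satisfies (\ref{ode}), where $\delta$ now
differentiates the coefficients and adds the product by $Z$. This operator
raises the degree of a nonzero polynomial by exactly one. Hence
$(1\otimes\pi)\Omega=0$ for every $\pi$, and $\Omega\in\KK\otimes\EE$.
Exchanging the two factors multiplies $\Omega$ by $(-1)^p$. Therefore $\Omega$
lies in $(\KK\otimes\EE)\cap(\EE\otimes\KK)=\EE\otimes\EE$.

\medskip
\noindent\textit{b) Each $\varphi_a$ lies in the field of fractions $\mathbb{F}$
of $\EE$.} Let $\overline\KK$ be an algebraic closure of $\KK$, and let $\sigma$
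be an automorphism of $\overline\KK$ fixing $\mathbb{F}$ pointwise. By a) we have
$(\sigma\otimes1)\Omega=\Omega$. The formula for $\tau$ also defines a
homomorphism $\overline\KK\otimes\KK\to\overline\KK[[u]]$. Applying it, we get
\[\prod_{a=1}^p\big((\varphi_a-\sigma\varphi_a)+\varphi_a'\,u+\cdots\big)=\Pi.\]
The right-hand side is divisible by $u^p$. Each factor on the left has order at
most one in $u$, since $\varphi_a'\ne0$. So all these factors have order one,
and $\sigma\varphi_a=\varphi_a$. In characteristic zero, an element of an
algebraically closed extension of $\mathbb{F}$ which is fixed by all
$\mathbb{F}$-automorphisms belongs to $\mathbb{F}$.

\medskip
\noindent\textit{c) Each $\varphi_a$ lies in $\EE$.} By a) and b) we can choose
a ring $\mathcal{A}$ of the form (\ref{ring}) such that
$\Omega\in\mathcal{A}\otimes\mathcal{A}$ and $\varphi_a=\alpha_a/\beta_a$, with
$\alpha_a,\beta_a$ coprime in $\mathcal{A}$. Then
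\[\prod_{a=1}^p(\beta_a\otimes\alpha_a-\alpha_a\otimes\beta_a)
=\Omega\prod_{a=1}^p(\beta_a\otimes\beta_a).\]
Suppose that a prime element $\varpi$ divides one of the $\beta_a$. The
right-hand side then vanishes in $(\mathcal{A}/\varpi)\otimes\mathcal{A}$. This
is a ring of Laurent polynomials over $(\mathcal{A}/\varpi)[x]$, hence an
integral domain. So one factor $\beta_a\otimes\alpha_a-\alpha_a\otimes\beta_a$
vanishes in it. But $\alpha_a$ and $\beta_a$ are linearly independent over
$\CC$, since $\varphi_a$ is not constant. It follows that $\varpi$ divides both
of them, a contradiction. Thus every $\beta_a$ is a unit.

\medskip
\noindent\textit{d) The case $N=1$.} We have $\Pi_p=\prod_a\varphi_a'\ne0$ and
$\Pi_{p+1}=\Pi_p'/2$. So $\Pi_p'$ is a constant multiple of $\Pi_p$, and
$\Pi_p=ce^{sx}$ is a unit of $\EE$. By c) each $\varphi_a'$ lies in $\EE$. It is
therefore a unit, and has the form $c_ae^{s_ax}$.
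\end{proof}

\section{The converse}

Put $\mathcal{L}_r=\sum_{n\ge r}L_{n,r}t^{n-r}$. This is a polynomial in $X$
with coefficients in $\CC[[t]]$. The integer $N_r$ is the rank of the matrix of
its coefficients in $t$ and $X$. So it is the dimension of the subspace of
$\CC[[t]]$ spanned by the coefficients of the powers of $X$. By (\ref{gfL}) we
have $\mathcal{L}_p=\prod_aF_a'\ne0$, whence $N\ge1$.

\begin{lem}
If the rank is finite, then $g(i)=c\,\zeta^{i-1}$ for some $c\ne0$ and
$\zeta\in\CC$.
\end{lem}

\begin{proof}
Write $\Delta G=qG'U$ and $\prod_a\Delta F_a=q^pV\prod_aF_a'$. Here $U$ and $V$
are series in $q$ over $\CC((t))$ with constant term $1$, and
$U=1+qG''/(2G')+\cdots$. By (\ref{gfL}), for $0\le k\le r-p$, the coefficient of
$X^{r-p-k}$ in $\mathcal{L}_r$ is
\[\frac{(G')^{r-p}\prod_aF_a'}{(r-p-k)!}\;w_k(r),\qquad
w_k(r)=(G')^{-k}\,[q^k]\,U^{r-p-k}V.\]
Now $w_k(r)$ is a polynomial in $r$ over $\CC((t))$, of degree at most $k$. Its
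coefficient of $r^k$ is $\gamma^k/k!$, where $\gamma=G''/(2G'^2)$.

For every $r\ge p+N$ the series $w_0(r),\ldots,w_N(r)$ are linearly dependent
over $\CC$. Their Wronskian with respect to $t$ is a polynomial in $r$, which
must then vanish identically. Its coefficient of $r^{N(N+1)/2}$ is the Wronskian
of $1,\gamma,\ldots,\gamma^N/N!$, that is $(\gamma')^{N(N+1)/2}$. So $\gamma$ is
constant. Since $(1/G')'=-2\gamma$ and $G'$ has no pole at $0$, we get
$G'=c/(1-\zeta t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
By the Lemma we may suppose that $g(i)=c\,\zeta^{i-1}$. Rescaling $X$, we may
take $c=1$. Then $G(t)=-\zeta^{-1}\log(1-\zeta t)$, or $G(t)=t$ if $\zeta=0$. In
both cases
\[G\big(t+(1-\zeta t)v\big)=G(t)+G(v).\]
We put $q=(1-\zeta t)v$, $x=G(t)$ and $u=G(v)$, and we define $\varphi_a$ by
$F_a(t)=\varphi_a(x)$. In the notation of Theorem \ref{fe}, the right-hand side
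of (\ref{gfL}) is $e^{Xu}\Pi$. Hence
\[(1-\zeta t)^r\mathcal{L}_r=\sum_{k=0}^r\Pi_k(x)\,[v^r]\,u^ke^{Xu}.\]
The polynomial $[v^r]u^ke^{Xu}$ has degree exactly $r-k$ in $X$. So these
polynomials are linearly independent, and
\begin{equation}\label{Nr}
N_r=\dim\operatorname{span}(\Pi_0,\ldots,\Pi_r).
\end{equation}
The rank is therefore the dimension considered in Theorem \ref{fe}.

Finally we have
\[\sum_{i\ge1}f_a(i)\,t^{i-1}=\frac{\varphi_a'(x)}{1-\zeta t},\qquad
\sum_{i\ge1}\frac{\partial^k\omega_{\zeta,s}(i)}{\partial s^k}\,t^{i-1}
=\frac{x^ke^{sx}}{1-\zeta t}.\]
For $k=0$ the second relation is the binomial series, or the exponential series
if $\zeta=0$. The general case follows by differentiation in $s$. Since
$\varphi_a\in\EE$ if and only if $\varphi_a'\in\EE$, the two assertions of
Theorem \ref{fe} give (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Theorem \ref{coef} gives $N_r\le D+1$ for all $r$. We keep the notation above,
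with $\zeta=1$, so that $e^x=1/(1-t)$. By the Lemma of Section 4 we have, up to
an additive constant,
\[\varphi_a(x)=\frac1{|\bs^a|}\sum_bC_b(\bs^a)(e^x-1)^be^{(|\bs^a|-b)x}
=\sum_{i=\max\bs^a}^{|\bs^a|}(-1)^{|\bs^a|-i}\gamma_{a,i}\,e^{ix}.\]
All contributions to a given power of $e^x$ have the same sign. So (\ref{max})
shows that every $\gamma_{a,i}$ in this range is positive. It follows that
$\Pi=\sum_{i=j-D}^j(-1)^{j-i}e^{ix}\Phi_i(e^u)$, with
\[\Phi_i(Z)=\sum_{i_1+\cdots+i_p=i}\ \prod_{a=1}^p\gamma_{a,i_a}(Z^{i_a}-1).\]
The polynomial $\Phi_i$ has degree exactly $i$. A nontrivial linear combination
of the $\Phi_i$ is thus a nonzero polynomial of degree at most $j$, and vanishes
at $Z=1$ to order at most $j$. For $r\ge j$ the $D+1$ series $\Phi_i(e^u)$ are
therefore linearly independent modulo $u^{r+1}$. The $e^{ix}$ are linearly
independent too, and (\ref{Nr}) gives $N_r=D+1$.
\end{proof}

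\section{Symmetric functions and Jack polynomials}

Theorem \ref{main} records only the size of a full set $R$. We can also record
the partition $\rho(R)$ formed by the numbers of its cells in the different
rows.

Let $\psi_i$ denote the power sums, and $\psi_\rho=\prod_i\psi_{\rho_i}$. We
write any symmetric function as $\chi=\sum_\rho\chi_\rho\,\psi_\rho/z_\rho$. Let
$\chi^X$ be its image under the ring homomorphism
\[\psi_i\longmapsto X+\sum_{k=1}^i\binom ik\psi_k.\]
When $X$ is a positive integer $M$, we have
$\chi^M(x_1,\ldots,x_M)=\chi(1+x_1,\ldots,1+x_M)$.

\begin{theo}\label{sym}
Let $\chi$ be a symmetric function, homogeneous of degree $r\ge1$. For all
$n\ge1$ we have
\begin{multline*}
\sum_{|\mu|=n}\frac1{z_\mu}\Big(\sum_{R}\chi_{\rho(R)}\Big)
\prod_{i=1}^{l(\mu)}\Big(X+\sum_{\bs\ne0}f_{\bs}(\mu_i)X_{\bs}\Big)\\
=\sum_\nu\frac1{z_\nu}\sum_{(T,K)}
\binom{n+|\nu|-d(T,K)-1}{n-r-d(T,K)}\,(\chi^X)_{\rho(K)}\,X_T,
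\end{multline*}
where $R$ runs over the full sets of $r$ cells of $\mu$, and $(T,K)$ over the
fillings and full sets of $\nu$.
\end{theo}

\begin{proof}
With the notation of Section 5, define $A_k$ and $B_k$ by
\[\Delta F=\sum_{k\ge1}A_k\frac{q^k}k,\qquad
\sum_{\bs\ne0}\frac{X_{\bs}\,Q_{\bs}(t,y)}{|\bs|\,(1-t)^{|\bs|}}
=\sum_{k\ge1}B_k\frac{y^k}k.\]
Let $\theta_1,\theta_2,\ldots$ be indeterminates. For a partition $\rho$, let
$\theta_\rho$, $A_\rho$, $B_\rho$ be the products over its parts. Two
applications of (\ref{exp}) give each of the relations
\begin{align*}
\sum_\mu\frac1{z_\mu}\sum_{R\ \mathrm{full}}\theta_{\rho(R)}\,t^{|\mu|-|R|}
\prod_if(\mu_i)
&=\exp\sum_k\frac{\theta_kA_k}k=\sum_\rho\frac{\theta_\rho A_\rho}{z_\rho},\\
\sum_\nu\frac1{z_\nu}\sum_{(T,K)}\theta_{\rho(K)}\,
\frac{t^{d(T,K)}X_T}{(1-t)^{|\nu|}}
&=\exp\sum_k\frac{\theta_kB_k}k=\sum_\rho\frac{\theta_\rho B_\rho}{z_\rho}.
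\end{align*}
In the first one replace each monomial $\theta_\rho$ by $\chi_\rho$. We get the
value $\chi[A]$ of $\chi$ at $\psi_k=A_k$. In the second one replace
$\theta_\rho$ by $(\chi^X)_\rho$. We get $\chi^X[B]$.

The coefficient of $v^i$ in $y^k$ is $\binom{i-1}{k-1}$. So (\ref{key}) gives
$(1-t)^iA_i=X+\sum_{k\ge1}\binom ikB_k$. By homogeneity
$\chi[A]=(1-t)^{-r}\chi^X[B]$, and we take the coefficient of $t^{n-r}$.
\end{proof}

Theorem \ref{main} is the case of the complete function $\chi=h_r$, for which
$\chi_\rho=1$ when $|\rho|=r$, and $\chi^X=\sum_k\binom{X+r-1}{r-k}h_k$.

The right-hand side is also explicit when $\chi$ is a Jack polynomial
$J_\lambda$ with parameter $\alpha$. The binomial formula \cite{OO} states that
\[\frac{J_\lambda(1+x_1,\ldots,1+x_M)}{J_\lambda(1^M)}
=\sum_{\kappa\subseteq\lambda}\binom\lambda\kappa
\frac{J_\kappa(x_1,\ldots,x_M)}{J_\kappa(1^M)}.\]
Here $\binom\lambda\kappa$ does not depend on $M$. It is the value at $\lambda$
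of the shifted Jack polynomial indexed by $\kappa$, normalized by
$\binom\kappa\kappa=1$. We also have
$J_\lambda(1^M)=\prod_{(a,b)\in\lambda}(M+\alpha(b-1)-a+1)$
\cite[VI.10]{Ma}. Since these relations hold for all large $M$, we obtain
\[J_\lambda^X=\sum_{\kappa\subseteq\lambda}\binom\lambda\kappa J_\kappa
\prod_{(a,b)\in\lambda/\kappa}\big(X+\alpha(b-1)-a+1\big).\]
So there is an identity for every partition $\lambda$ of $r$ and every $\alpha$,
with shifted Jack polynomials among its coefficients. Theorem \ref{main}
corresponds to $\lambda=(r)$ and $\alpha=1$.

\section{Perspectives}

Theorem \ref{opt} determines the rank, but not each $N_r$ with $r<j$. For $p=1$
we have $\Pi_k=\varphi_1^{(k)}/k!$ for $k\ge1$, so (\ref{Nr}) and a Vandermonde
determinant give $N_r=\min(r,D+1)$ for all $r$. For $p\ge2$ we do not know
whether $N_r=\min(r-p+1,D+1)$ for all $r\ge p$.

Hou and Zeng \cite{HZ} found a $q$-analogue of the integers $c_{k0}(\bs)$. The
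bijection of Section 6 might lead to a $q$-analogue of Theorem \ref{main}
itself. We have not obtained one.

\begin{thebibliography}{99}
\bibitem{Ei} T. Eisenk\"olbl, \textit{Proof of a partition identity conjectured
by Lassalle}, arXiv:math/9903019.
\bibitem{FS} D. Foata, V. Strehl, \textit{Combinatorics of Laguerre
polynomials}, in Enumeration and Design, Academic Press, 1984, 123--140.
\bibitem{Ge} I. M. Gessel, \textit{A historical survey of P-partitions},
arXiv:1506.03508.
\bibitem{GS} I. M. Gessel, R. P. Stanley, \textit{Stirling polynomials},
J. Combin. Theory Ser. A \textbf{24} (1978), 24--33.
\bibitem{HZ} S. J. X. Hou, J. Zeng, \textit{Two new families of $q$-positive
integers}, arXiv:math/0403064.
\bibitem{JLZ} F. Jouhet, B. Lass, J. Zeng, \textit{Sur une g\'en\'eralisation
des coefficients binomiaux}, Electron. J. Combin. \textbf{11} (2004), R47.
\bibitem{JZ} F. Jouhet, J. Zeng, \textit{G\'en\'eralisation de formules de type
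Waring}, arXiv:math/0004055.
\bibitem{LL} A. Lascoux, M. Lassalle, \textit{Une identit\'e remarquable en
th\'eorie des partitions}, Math. Ann. \textbf{318} (2000), 299--313.
\bibitem{La1} M. Lassalle, \textit{Une identit\'e en th\'eorie des partitions},
J. Combin. Theory Ser. A \textbf{89} (2000), 270--288.
\bibitem{La2} M. Lassalle, \textit{A new family of positive integers},
arXiv:math/0210208.
\bibitem{La3} M. Lassalle, \textit{Jack polynomials and some identities for
partitions}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3455--3476.
\bibitem{LC} T. Levi-Civita, \textit{Sulle funzioni che ammettono una formula
d'addizione del tipo $f(x+y)=\sum X_i(x)Y_i(y)$}, Rend. Accad. Lincei (5)
\textbf{22} (1913), 181--183.
\bibitem{Ma} I. G. Macdonald, \textit{Symmetric functions and Hall polynomials},
second edition, Oxford University Press, 1995.
\bibitem{MM} P. A. MacMahon, \textit{Combinatory Analysis}, vol. 2, Cambridge
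University Press, 1916.
\bibitem{OO} A. Okounkov, G. Olshanski, \textit{Shifted Jack polynomials,
binomial formula, and applications}, Math. Res. Lett. \textbf{4} (1997), 69--78.
\bibitem{Pe} T. K. Petersen, \textit{Cyclic descents and P-partitions},
arXiv:math/0405479.
\bibitem{Ze} J. Zeng, \textit{A bijective proof of Lassalle's partition
identity}, J. Combin. Theory Ser. A \textbf{89} (2000), 289--290.
\end{thebibliography}
\end{document}
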